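\documentclass[prb,twocolumn,aps]{revtex4}
\usepackage{times,amsmath}
\begin{document}

\title{Continuous Vanishing of the Superfluid Density at a Hard Wall at the Kosterlitz-Thouless Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The superfluid response of a two-dimensional film near a hard wall is obtained in closed form from a renormalized expansion in the vortex fugacity. The leading effect of the wall comes from single vortices bound to their images, which are absent from theories of neutral pairs. Close to $T_{KT}$ the superfluid density parallel to the wall, at distance $z$, is $K_R\tanh[\frac12(\pi K_R-2)\ln(z/z_0)]$, where $K_R$ is the dimensionless bulk value. At any fixed distance it therefore has no jump, and vanishes as $(T_{KT}-T)^{1/2}$. The perpendicular component has the same profile times a temperature-independent backflow factor. We also find the healing length, the correlation length of a strip, and the critical phase correlation along the wall, $r^{-1/2}(\ln r)^{-1/4}$. The square-root law is confirmed in an exactly solved model.
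\end{abstract}

\maketitle

At the Kosterlitz-Thouless (KT) transition the superfluid density of a film jumps to zero by a universal amount.\cite{kt,nk} Much less is known about what it does next to the wall that confines the film. Williams\cite{williams} studied this by adding image energies to the recursion relations for neutral vortex pairs, and iterating them numerically out to a measuring length $L$. He found an anisotropic superfluid density, with a perpendicular component that vanishes at the wall and a parallel component that does not. Both were depressed over a finite fraction of $L$. The width of the depressed layer did not have the temperature dependence expected from KT scaling, and an analytic solution was left as an open problem.

Here we solve the wall problem analytically, keeping all vortex configurations. The main result, Eqs.~(\ref{tensor}) and (\ref{tanh}), gives both components as functions of distance, temperature and $L$. It differs from Ref.~\onlinecite{williams} in two ways. The anisotropy that survives on the scale $L$ is that of an ideal fluid, because the large vortex pairs to which it was attributed cancel against other configurations. Closer to the wall, single vortices build up a depleted layer whose thickness diverges at $T_{KT}$. As a result the superfluid density at the wall goes to zero continuously while the bulk value jumps, much as surface order can vanish continuously at a first-order bulk transition.\cite{lipowsky} We also treat a strip, and find no depression of the transition temperature at large width.

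The closest earlier work is on open spin chains. It is known there that an irrelevant bulk cosine acts at first order near a chain end, giving logarithmic corrections to boundary exponents\cite{brunel,aq} and anomalous boundary susceptibilities.\cite{fe,fh,sirker} We borrow that idea. For a free chain end the effective fugacity is negative and the boundary response is enhanced, which is opposite to the superfluid case. Single vortices entering from an edge are also known to matter for the resistance of superconducting strips.\cite{gv} Gaussian scaling limits have recently been proved for lattice models of the KT phase,\cite{rigorous} but the layer studied here is invisible in such limits. To our knowledge the profile and the continuous edge transition have not been obtained before. Our derivation is a renormalization-group calculation with a small parameter and stated errors, at the level of the bulk KT theory. It is not a mathematical proof for a lattice model.

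The predictions concern the static current distribution in a weak imposed flow. This is becoming measurable, through magnetic imaging of two-dimensional superconductors\cite{squid} and local velocimetry of atomic superfluids.\cite{velo}

Let the film occupy $z>0$, with $x$ along the wall and lengths in units of the core radius. The bare stiffness is $K_0=\hbar^2\sigma_s^0/m^2k_BT$, with $\sigma_s^0$ the bare areal superfluid density, and the bare fugacity is $y_0=e^{-E_c}$, with $E_c$ the core energy in units of $k_BT$. A probe $\mathbf A$ (the substrate velocity times $m/\hbar$) drives the current $\mathbf j=K_0(\nabla\theta-\mathbf A)$. Longitudinal phase fluctuations decouple from this response. We can then write $\mathbf j=(\partial_z\psi,-\partial_x\psi)$, with $\psi=0$ on the wall and
\begin{equation}
-\nabla^2\psi=K_0\,(2\pi n-B).
\label{poisson}
\end{equation}
Here $B=\partial_xA_z-\partial_zA_x$, and $n=\sum_is_i\delta(\mathbf r-\mathbf r_i)$ is the density of vortices of sign $s_i=\pm1$. The flow energy is $\int(\nabla\psi)^2/2K_0$. Solving Eq.~(\ref{poisson}) by images, a configuration has the weight
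\begin{equation}
\prod_i w(z_i)\,e^{-2\pi s_i\psi^0(\mathbf r_i)}\prod_{i<j}e^{-s_is_jU_{ij}},
\label{weight}
\end{equation}
where $\psi^0$ is the solution without vortices and
\begin{equation}
w(z)=\frac{y_0}{(2z)^{\pi K_0}},\quad
U_{ij}=\pi K_0\ln\Big(1+\frac{4z_iz_j}{r_{ij}^2}\Big).
\label{wU}
\end{equation}
The Green function of Eq.~(\ref{poisson}) is $U/4\pi^2K_0$. For a neutral pair, Eq.~(\ref{weight}) gives the image energy used in Ref.~\onlinecite{williams}. However, a single vortex also has finite energy, so the gas need not be neutral.

To second order in the fugacity, the density of vortices of sign $s$ at point 1 is
\[
w_1e^{-2\pi s\psi^0_1}\Big[1+\sum_{s'}\int d^2r_2\,w_2\,e^{-2\pi s'\psi^0_2}\big(e^{-ss'U}-1\big)\Big],
\]
with $U=U_{12}$ and the integral cut off at the core radius. Multiplying by $s$, summing, and keeping terms linear in the probe gives
\begin{align}
\langle n_1\rangle=-4\pi w_1\Big\{\psi^0_1+2\int d^2r_2\,w_2\big[&(\cosh U-1)\,\psi^0_1\nonumber\\
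&-\sinh U\,\psi^0_2\big]\Big\}.
\end{align}
From now on $\psi$ denotes the thermal average. Equation (\ref{poisson}) gives $\psi^0_1=\psi_1+2\int d^2r_2\,w_2U\psi_2$ to first order. Eliminating $\psi^0$, we obtain
\begin{equation}
\frac{\nabla^2\psi_1}{K_0}-B=8\pi^2w_1\Big[\psi_1+\int d^2r_2\,w_2M\Big]+O(y_0^3),
\label{london}
\end{equation}
\begin{equation}
M=e^{U}(\psi_1-\psi_2)+e^{-U}(\psi_1+\psi_2)-2\psi_1+2U\psi_2 .
\label{M}
\end{equation}
The first term on the right of Eq.~(\ref{london}) is due to single vortices, and it acts as a screening term. The four terms of $M$ come from opposite-sign pairs, like-sign pairs, the normalization of the distribution, and the mean field already contained in $\psi$.

We now examine the integral for $\pi K_0$ near 2. At small separation $r$ only the first term of $M$ is singular, with
\[
w_1w_2e^U=y_0^2\,r^{-2\pi K_0}\big(1+r^2/4z_1z_2\big)^{\pi K_0}.
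\]
The angular average of $\psi_1-\psi_2$ is $-r^2\nabla^2\psi/4$. The leading contribution therefore replaces $K_0^{-1}$ in Eq.~(\ref{london}) by
\begin{equation}
K_0^{-1}+4\pi^3y_0^2\int dr\,r^{3-2\pi K_0},
\label{bulk}
\end{equation}
which is the isotropic bulk renormalization. Every anisotropic term carries two more powers of $r$ and converges at small $r$.

Everywhere far from point 1, $U\simeq4\pi K_0z_1z_2/r^2$ is small, and the terms of $M$ cancel down to
\begin{equation}
M=U^2\psi_1-\tfrac13U^3\psi_2+O(U^4).
\label{cancel}
\end{equation}
Along the wall this decays as $r^{-4}$. As $z_2\to0$ the product $w_2U^2$ is integrable. For $z_2\gg z_1$ and $\psi\propto z$, the two terms leave $\int dz_2\,z_2^{-1-\pi K_0}$ after integration over $x$, which also converges. Apart from Eq.~(\ref{bulk}), the pairs thus contribute a finite term of order $y_0^2\psi/z^2$ that does not grow with $L$.

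This identifies the origin of the macroscopic depletion in Ref.~\onlinecite{williams}. If only the first term of Eq.~(\ref{M}) is kept, a pair stretched along the wall has a weight independent of $r$, and its polarizability grows as a power of $L$. But two vortices with $r\gg z$ are each bound to their own image. They are nearly independent, and as likely to have equal signs as opposite ones, which is the content of Eq.~(\ref{cancel}). The same holds at higher orders, since each link $e^{\pm U}-1$ of a connected cluster decays as $x^{-2}$ along the wall.

The remaining logarithms are summed by renormalization. In the dual sine-Gordon description\cite{jkkn} the wall is a Dirichlet boundary, and its local operators are built from normal derivatives of the field. The only marginal one is the current along the wall, which time reversal excludes from the energy. All others have dimension at least 2 and are irrelevant. The wall therefore adds no coupling of its own, and it does not alter the flow of the bulk couplings.\cite{diehl} Let $K(\ell)$ and $y(\ell)$ be those couplings at core size $e^\ell$, and put $X=\pi K-2$ and $Y=4\pi y$. Up to terms of third order,\cite{kt}
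\begin{equation}
\frac{dX}{d\ell}=-Y^2,\qquad \frac{dY}{d\ell}=-XY .
\label{flow}
\end{equation}
For $T\le T_{KT}$ we have $0<Y\le X$ at this order, and $X$ tends to $X_R=\pi K_R-2$. Near the transition $X_R\simeq2b\sqrt t$, where $t=1-T/T_{KT}$ and $b$ is the nonuniversal constant in the bulk law $K_R\simeq(2/\pi)(1+b\sqrt t)$.\cite{nk}

At a distance $z\gg1$ we use Eq.~(\ref{london}) with the core size increased to a fixed fraction of $z$, so that no large logarithm is left. The first term gives $8\pi^2Kw=Y[1+O(X)]/z^2$, and the integral contributes $O(Y^2)\psi/z^2$ by the estimates above. Hence
\begin{equation}
\nabla^2\psi-KB=\big[Y(\ell)+O(XY)\big]\frac{\psi}{z^2},\qquad \ell=\ln z .
\label{wall}
\end{equation}
The expansion parameter is $X(\ell)$, which is small near $T_{KT}$ at large $\ell$ even if the bare fugacity is not.

For $z\ll L$ the source and the $x$ derivatives are negligible. Write $\psi=zf(\ell)$ and $\kappa=d\ln f/d\ell$. Then Eq.~(\ref{wall}) becomes
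\begin{equation}
\frac{d\kappa}{d\ell}+\kappa+\kappa^2=Y+O(XY).
\end{equation}
Since $dY/d\ell=O(XY)$, the solution is $\kappa=Y+O(XY)$. There is also a transient of order $1/z$, which only shifts the effective position of the wall. Adding the two Eqs.~(\ref{flow}) and allowing for their third-order terms gives
\begin{equation}
\frac{d}{d\ell}\ln(X+Y)=-Y+O(XY).
\end{equation}
The logarithmic derivative of $f\,(X+Y)$ is therefore $O(XY)$. This error does not accumulate, because $\int_\ell^\infty XY\,d\ell'\simeq Y(\ell)$. We conclude that
\begin{equation}
\frac{f(\ln z)}{f(\ln L)}=\Phi\,\big[1+O(Y)\big],\quad
\Phi\equiv\frac{(X+Y)_{\ell=\ln L}}{(X+Y)_{\ell=\ln z}} .
\label{phi}
\end{equation}
Here and below the error term is evaluated at $\ell=\ln z$, and the $1/z$ transient is dropped. The parallel current $\partial_z\psi=f\,(1+\kappa)$ varies in the same way.

The response near a wall is nonlocal, so the tensor components must be defined by specific probes. We take
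\begin{align}
K_\parallel&=-j_x/A_x\quad\text{for}\quad\mathbf A=A_0\,e^{-z/L}\,\hat{\mathbf x},\nonumber\\
K_\perp&=-j_z/A_z\quad\text{for}\quad\mathbf A=A_0\cos(x/L)\,\hat{\mathbf z}.
\end{align}
With $Y=0$, Eq.~(\ref{wall}) is solved by $\psi=KA_0L(1-e^{-z/L})$ multiplied by $-1$ for the first probe and by $\sin(x/L)$ for the second. An ideal fluid thus has $K_\parallel=K$ and $K_\perp=K(1-e^{-z/L})$.

On the scale $L$ the term in $Y$ is a small perturbation. The Green functions in $z$ for the two probes are $\min(z,z')$ and $L\sinh(z_</L)e^{-z_>/L}$. Both approach $z$ for $z<z'\ll L$, while the ideal solution is proportional to $z'$ there. The first-order relative change of the current is therefore $-Y[\ln(L/z)+O(1)]$ for $z\lesssim L$. This matches Eq.~(\ref{phi}) and fixes its normalization. Moreover $K(\ln L)$ differs from $K_R$ only by $O(Y)$. For $z\lesssim L$ and $T\le T_{KT}$ we find, with relative error $O(Y)$,
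\begin{equation}
K_\parallel=K_R\,\Phi,\qquad K_\perp=K_R\,\big(1-e^{-z/L}\big)\,\Phi .
\label{tensor}
\end{equation}
Any other smooth probe of scale $L$ changes only the ideal-fluid factor.

The solution of Eqs.~(\ref{flow}) is $X=X_R\coth X_Rs$ and $Y=X_R/\sinh X_Rs$, where $s=\ell-\ln z_0$ and $z_0$ is a microscopic length. Then $X+Y=X_R\coth(X_Rs/2)$, and
\begin{equation}
\Phi=\frac{\tanh\big[\frac12X_R\ln(z/z_0)\big]}{\tanh\big[\frac12X_R\ln(L/z_0)\big]} .
\label{tanh}
\end{equation}
Third-order terms in the flow shift $s$ only by $O(\ln s)$. Equation (\ref{tanh}) is thus the exact, universal scaling function in the limit $X_R\to0$ with $X_R\ln z$ and $X_R\ln L$ fixed.

Consider first a uniform flow along the wall, $L\to\infty$. For $1\ll\ln(z/z_0)\ll1/X_R$, Eq.~(\ref{tanh}) reduces to
\begin{equation}
K_\parallel(z)\simeq\Big(K_R-\frac2\pi\Big)\ln\frac z{z_0}.
\label{log}
\end{equation}
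The slope of the profile against $\ln z$ is the excess of the bulk stiffness over its universal value at $T_{KT}$, with no adjustable parameter. At every fixed distance from the wall,
\begin{equation}
K_\parallel(z)\propto(T_{KT}-T)^{1/2}.
\label{edge}
\end{equation}
This includes distances of a few core radii. Reaching the weak-coupling regime from there takes a finite amount of coarse graining, which multiplies the current by a factor smooth in $T$. The superfluid density at the wall has no jump.

The jump is recovered only outside a healing layer. The distance $\xi_{1/2}$ at which $K_\parallel=K_R/2$ follows from Eq.~(\ref{tanh}):
\begin{equation}
\ln\xi_{1/2}\simeq\frac{\ln3}{X_R}\simeq\frac{\ln3}{2b\sqrt t}.
\label{heal}
\end{equation}
This has the $\exp(\mathrm{const}/\sqrt t)$ form of the length proposed for the superfluid phase in Ref.~\onlinecite{ahns}, which the fits of Ref.~\onlinecite{williams} did not reproduce.

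At $T_{KT}$ with $L$ finite, $\Phi=\ln(z/z_0)/\ln(L/z_0)$, and half of the bulk value is reached at $z\sim\sqrt{z_0L}$. The effect is large at realistic sizes. The parameters of Ref.~\onlinecite{williams} have $X+Y\simeq0.66$ at the core scale, so that $\ln z_0\approx-3$. With $\ln L=12$, a leading-order estimate of $\Phi$ next to the wall is $1/5$.

On the other hand, if $L\to\infty$ at fixed $z/L$, then $\Phi\to1$ for all $T\le T_{KT}$. The perpendicular component still vanishes at the wall and still recovers over a distance of order $L$. This is ordinary backflow, however, and its half-value distance $L\ln2$ does not depend on temperature.

Well below $T_{KT}$, $X_R$ is no longer small, but $y(\ell)\simeq y_Re^{-X_R\ell}$ is small at large $\ell$. The first-order term of Eq.~(\ref{london}) then gives $\partial_z^2\psi=8\pi^2K_Ry_R(2z)^{-\pi K_R}\psi$. Inserting $\psi\propto z$ on the right and integrating from $z$ to infinity,
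\begin{equation}
1-\frac{K_\parallel(z)}{K_R}\simeq\frac{2\pi^2K_R\,y_R}{\pi K_R-2}\,(2z)^{2-\pi K_R}.
\label{tail}
\end{equation}
This agrees with the tail of Eq.~(\ref{tanh}) as $X_R\to0$. It is the leading term for $2<\pi K_R<4$. At still lower temperatures it is overtaken by the change in polarizability of small pairs, which falls off as $z^{-2}$ by the expansion preceding Eq.~(\ref{bulk}).

We turn to a strip of width $W$. Summing the images replaces $2z$ in Eq.~(\ref{wU}) by $(2W/\pi)\sin(\pi z/W)$ in the weight $w$. Near either wall this is the half-plane problem. A current along the strip, normalized to its value at the center, therefore has the profile $\Phi$ with $L$ replaced by $W$.

A long strip has a finite phase correlation length $\xi$ at all temperatures, and $\xi/2W$ serves as its effective stiffness. Smooth fluctuations give a mean-square phase difference $x/KW$ over a length $x$. A vortex at height $z$ adds a step $\pm2\pi z/W$, modulo $2\pi$, between points far to its left and far to its right. To first order the vortices are independent, so
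\begin{equation}
\frac1\xi=\frac1{2KW}+2\int_0^Wdz\,w(z)\Big(1-\cos\frac{2\pi z}W\Big).
\label{xi}
\end{equation}
At $\pi K=2$ the integrand is constant, and the second term equals $\pi^2y/W$. With the couplings taken at $\ell=\ln W$,
\begin{equation}
\frac{\xi}{2W}=\frac2\pi\Big[1+\frac X2-Y+O(X^2)\Big].
\label{strip}
\end{equation}
For every $T\le T_{KT}$ the vortex term in Eq.~(\ref{xi}) becomes negligible as $W\to\infty$, and $\xi/2W\to K_R$. This excludes the $W$-independent depression of the transition by about 15\% reported in Ref.~\onlinecite{williams}. At $T_{KT}$, where $X=Y\simeq1/\ln W$,
\begin{equation}
\frac{\xi}{2W}\simeq\frac2\pi\Big(1-\frac1{2\ln W}\Big).
\end{equation}
The universal value is approached from below, whereas the bulk running stiffness approaches it from above.

The same argument gives the correlation $C(r)$ of $e^{i\theta}$ between two points a distance $r$ apart on a single wall. Smooth fluctuations contribute $r^{-1/\pi K}$.\cite{cardy} A vortex and its image change the phase difference by $\pm2\alpha$, where $\alpha$ is the angle that the segment subtends at the vortex. This contributes the factor $\exp[-4\int d^2r'\,w\sin^2\alpha]$. At a distance $\rho\ll r$ from either endpoint $z=\rho\sin\alpha$, so that $4w\sin^2\alpha=y/\rho^2$. The two endpoints together give $r^{-2\pi y}$. The running exponent is therefore
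\begin{equation}
-\frac{d\ln C}{d\ln r}=\frac12-\frac X4+\frac Y2+O(X^2),
\end{equation}
and at $T_{KT}$
\begin{equation}
C(r)\propto r^{-1/2}(\ln r)^{-1/4}.
\label{corr}
\end{equation}
The logarithm speeds up the decay, unlike the bulk factor $(\ln r)^{1/8}$. This has the right sign to account for the Monte Carlo surface exponent $\eta_\parallel\simeq0.54$,\cite{berche} although that is not a quantitative test.

The calculation can be checked without perturbation theory in the open XXZ chain,
\[
H=\sum_{i=1}^{N-1}\big(S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\cos\gamma\,S^z_iS^z_{i+1}\big)-hS_1^z .
\]
Imaginary time runs along the wall, the magnetization plays the role of $j_x$, and umklapp events are the vortices. The KT point is $\gamma=0$, with $X_R=2\gamma/(\pi-\gamma)$. The one new feature is that the dual field takes a nonzero value $\vartheta_0$ at the end of the chain, which multiplies the vortex weights by $e^{is\vartheta_0}$. A superfluid wall has $\vartheta_0=0$. The free chain end has $\vartheta_0=\pi$,\cite{fh} and a small $h$ changes $\vartheta_0$ linearly.

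To allow for this we keep the single-vortex term to all orders in $\psi$, which replaces $2\pi\psi$ by $\sinh2\pi\psi$ on the right of Eq.~(\ref{wall}). With $\vartheta=2\pi i\psi$ the equation reads $\partial_z^2\vartheta=Y\sin\vartheta/z^2$. Its slowly varying solution obeys $d\vartheta/d\ell=-Y\sin\vartheta$, so that $\tan(\vartheta/2)\propto X+Y$. A weak current on this background has $\kappa=Y\cos\vartheta=-d\ln\sin\vartheta/d\ell$. The predicted ratio of edge to bulk response is then, up to a smooth factor,
\begin{equation}
\frac{\sin\vartheta(\infty)}{\sin\vartheta_0}
=\frac{\Phi_0}{\cos^2(\vartheta_0/2)+\Phi_0^2\sin^2(\vartheta_0/2)} .
\label{pred}
\end{equation}
Here $\Phi_0\propto X_R\propto\gamma$ is the value of $\Phi$ at the wall for $L=\infty$. For small $h$ and $\gamma$ this has the form $\gamma/(\gamma^2+\mathrm{const}\times h^2)$.

The Bethe ansatz\cite{alcaraz,hamer,asakawa} gives the lowest energy at total magnetization $S$. To order $1/N$, and apart from terms independent of $S$, it is
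\begin{equation}
E_S=\frac{(\pi-\gamma)v}{N}\Big[S-\frac{\arctan(2h/\sin\gamma)}{2(\pi-\gamma)}\Big]^2,
\end{equation}
with $v=\pi\sin\gamma/2\gamma$. Since $\langle S_1^z\rangle=-\partial E_S/\partial h$, the response of the end spin to the mean magnetization $S/N$ is
\begin{equation}
\frac{\partial\langle S^z_1\rangle}{\partial(S/N)}
=\frac{\pi\sin^2\gamma}{\gamma\,(\sin^2\gamma+4h^2)}
\simeq\frac{\pi\gamma}{\gamma^2+4h^2},
\end{equation}
where the last form holds for small $\gamma$. This is exactly the shape predicted by Eq.~(\ref{pred}). For any fixed $h\neq0$ the phase $\vartheta$ flows to the superfluid value 0, and the edge response vanishes linearly in $X_R$, which confirms Eq.~(\ref{edge}).

The strip result can be checked as well. For the correlation of $e^{iI\theta}$ with integer $I>0$, the argument leading to Eq.~(\ref{xi}) gives $W/\xi=(\pi/4)[I^2(1-X/2)+IY]$. The free Heisenberg chain corresponds to $I=2S$ and $X=-Y=1/\ln W$. The result is then $\pi[S^2-S(S+1)/(2\ln W)]$, the spectrum found by Affleck and Qin.\cite{aq}

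The results apply directly to superconducting strips and Josephson-junction arrays that are narrow compared with the magnetic screening length. In these systems Eq.~(\ref{log}) can be tested by comparing an image of the current with a separate measurement of the bulk stiffness. Measurements at finite frequency, where $L$ is a vortex diffusion length,\cite{ahns} will require a dynamical version of Eq.~(\ref{london}), which we have not derived.

In three dimensions the counterpart of a vortex bound to its image is a half-loop that ends on the wall. The present calculation suggests that such half-loops should be included alongside closed loops in a vortex theory of the boundary layer there.

\end{document}
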